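\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
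\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\bn}{\mathbf n}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bt}{\mathbf t}
\newcommand{\sC}{\mathsf C}
\newcommand{\dd}{\mathrm d}

\title{Modularity of special cycles on Shimura varieties of Type II}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14G35, 11F37; Secondary 14C25, 11F27}
\keywords{Special cycles, quaternionic Shimura varieties, modular forms of half-integral weight, Maass relations, theta correspondence}

\begin{document}

\begin{abstract}
Let $X$ be a Shimura variety for $\SO^*(2n)$, $n\geq4$, defined by a skew-Hermitian form over a definite rational quaternion algebra.
We prove that the cohomology classes of its special cycles of codimension $n-1$, indexed by discriminant, are Fourier coefficients of holomorphic modular forms of weight $n-\frac12$.
This settles the cohomological modularity problem posed by Greer and Tayou for these cycles.
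Their predicted weight was $2n$, and we show that the prediction fails as stated.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $B$ be a definite quaternion algebra over $\Q$, with reduced norm $\nu$ and a maximal order $\cO$.
Let $V$ be a right $B$-module of rank $n$ with a nondegenerate skew-Hermitian form $\langle\cdot,\cdot\rangle$.
Its isometry group $G$ has $G(\R)\cong\SO^*(2n)$, whose symmetric space $\cD$ is the Hermitian domain of Type II and dimension $n(n-1)/2$.
Fix an $\cO$-lattice $L\subset V$ and an arithmetic subgroup $\Gamma\subset G(\Q)$ preserving $L$.
The quotient $X=[\Gamma\backslash\cD]$ parametrizes polarized abelian varieties of dimension $2n$ with an action of $\cO$.
A vector $v\in V$ with $T=\langle v,v\rangle\neq0$ determines a \emph{special cycle} $Z_v$ of codimension $n-1$ in $X$.
Along $Z_v$ the abelian variety contains an $\cO$-stable abelian surface with complex multiplication by the imaginary quadratic field $\Q(T)$.

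Greer and Tayou conjecture in \cite[\S1, Table 2]{GT26} that these cycles form the coefficients of a classical modular form of weight $2n$, and they ask in \cite[\S3.2]{GT26} what modularity their generating series has.
We prove that the cycles are modular in cohomology, provided that they are indexed by the discriminant of the complex multiplication.
The weight turns out to be $n-\frac12$.

Let $S$ be a finite set of primes containing $2$, the primes ramified in $B$, and the primes at which $L$ is not self-dual.
Call a positive integer $D$ \emph{admissible} if $D\equiv3\pmod4$, no prime of $S$ divides $D$, and every prime ramified in $B$ is inert in $\Q(\sqrt{-D})$.
These are congruence conditions.
A \emph{Gross point} of discriminant $-D$ is a pair $(I,T)$, where $I$ is a fractional left $\cO$-ideal, $T\in B$ satisfies $T^2=-D$, and the right order of $I$ meets $\Q(T)$ in $\Z[\frac{1+T}2]$.
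Pairs are taken up to $(I,T)\sim(Ib,b^{-1}Tb)$ for $b\in B^\times$; see \cite{Gro87}.
For each maximal ideal $\mathfrak p$ of $\cO$ above a ramified prime, right multiplication by $\frac{1+T}2$ acts on the line $I/\mathfrak pI$ by a scalar in $\cO/\mathfrak p$.
These scalars form the \emph{orientation} of the point.
Put
$$ Z(I,T)=\sum_{\substack{v\in\Gamma\backslash LI\\ \langle v,v\rangle=\nu(I)T}}Z_v, $$
where $\nu(I)>0$ is the norm of $I$.
Let $\alpha_D\in H^{2n-2}(X,\Q)$ be the average of the classes $[Z(I,T)]$ over the Gross points of discriminant $-D$.

\begin{theorem}\label{thm:series}
Let $n\geq4$.
For admissible $D$, the class $[Z(I,T)]$ depends only on $D$ and on the orientation of $(I,T)$.
Moreover,
$$ \sum_{D\ \mathrm{admissible}}\alpha_D\,q^D\in H^{2n-2}(X,\Q)\otimes M_{n-1/2}(\Gamma_1(M),\Q) $$
for some multiple $M$ of $4$ whose prime factors lie in $S$.
Modulo the classes of $G(\R)$-invariant forms, this series is a cusp form.
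\end{theorem}

Here $q=e^{2\pi i\tau}$, and $M_k(\Gamma_1(M),\Q)$ is the space of holomorphic modular forms of weight $k$ with rational Fourier coefficients.
Every nonempty special cycle has a nonzero class, and for the hyperbolic lattice all the $\alpha_D$ are nonzero (Remark \ref{rem:nonzero}).
Greer and Tayou group the cycles differently, by the index of an orthogonal splitting of $L$.
The resulting series is not modular of weight $2n$ (Proposition \ref{prop:GT}).

\subsection*{Refinement to arbitrary indices}

Theorem \ref{thm:series} follows from a formula that needs no condition on the discriminant and allows level structure.
Let $W\subset B$ be the space of pure quaternions, with the positive definite quadratic form $Q=\nu|_W$.
Write $\Q_S=\prod_{p\in S}\Q_p$, and use the subscript $S$ similarly for other completions.
Let
\begin{equation}\label{eq:weight}
 \varphi=\varphi_S\otimes\bigotimes_{p\notin S}1_{L_p},
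\end{equation}
where $\varphi_S$ is a $\Gamma$-invariant Schwartz function on $V_S$ which is even in each variable $v_p$ separately.
After enlarging $S$, the characteristic function of any $\Gamma$-stable $\Z$-lattice has this form.
For $T\in W\setminus\{0\}$, set
$$ Z(T,\varphi)=\sum_{\substack{v\in\Gamma\backslash V\\ \langle v,v\rangle=T}}\varphi(v)Z_v. $$
We write $c(D,f)$ for the coefficient of $q^D$ in a modular form $f$.

\begin{theorem}\label{thm:maass}
Let $n\geq4$.
There are a multiple $M$ of $4$ with prime factors in $S$ and a locally constant, compactly supported function
$$ \Psi:\Q_S\times W_S\longrightarrow H^{2n-2}(X,\C)\otimes M_{n-1/2}(\Gamma(M)) $$
such that, for every nonzero $T\in W$,
$$ [Z(T,\varphi)]=\sum_{\substack{t\in\Z[1/S],\ t>0\\ T/t\in\cO[1/S]}}t^{n-1}\,c\bigl(Q(T)/t^2,\Psi(t,T/t)\bigr). $$
Modulo the classes of $G(\R)$-invariant forms, the values of $\Psi$ are cusp forms.
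\end{theorem}

The sum is finite.
It has the shape of the Maass relation for the Fourier coefficients of a Saito--Kurokawa lift of weight $n$.
We do not treat $n\leq3$, where $\cD$ is a point or a ball, and we make no claim that these theorems hold in Chow groups.

\subsection*{Relation to previous work}

There are four infinite families of Hermitian symmetric domains.
For Types I and IV, modularity of special cycles in cohomology is the theorem of Kudla and Millson \cite{KM90}.
For Type III it was established in 2026; see Garc\'ia, Greer, and Iribar L\'opez \cite{GGI26} and the independent proofs cited there.
In these three cases the modular form is obtained from a Kudla--Millson theta series, and it has the weight listed in \cite{GT26}.

The closest earlier result for Type II is due to Shi \cite{Shi18}.
He showed that Poincar\'e duals of special cycles appear in the Fourier coefficients of theta series on the groups $\Sp(m,m)$.
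Section \ref{sec:theta} proves a version of this for $m=1$, using a different Schwartz form.
The symmetric space of $\Sp(1,1)$ is real hyperbolic $4$-space, and Fourier coefficients on this group are indexed by the three-dimensional space $W$, so that statement involves no classical modular form.
What is new here is the Maass relation for the cycle classes and the resulting modularity in one variable.

Our main external input is a theorem of Bergeron, Millson, and M\oe glin \cite{BMM17}, stated below as Theorem \ref{thm:BMM}.
Its proof uses Arthur's endoscopic classification, and our results inherit that dependence.
The Fourier expansion in Section \ref{sec:lifts} is computed by the standard unfolding method for lifts from $\Mp_2$; compare \cite{PS83,Bor98}.
Pitale \cite{Pit05} studied an analogous lift of Maass wave forms to $\mathrm{GSpin}(1,4)$.

\subsection*{Strategy of the proof}

We pair a theta series for $G\times\Sp(1,1)$ with a compactly supported cohomology class of $X$.
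This gives an automorphic form $F$ on $\Sp(1,1)\cong\Spin(4,1)$ whose nonconstant Fourier coefficients record the intersection numbers with the cycles $Z(T,\varphi)$.
Because the support is compact, only the zero vector contributes to the constant term.
It follows that $F$ is the sum of a convergent Eisenstein series and a cusp form.

The subdomain underlying $Z_v$ depends only on the line $vB$.
We can therefore make $F$ invariant under a subgroup $\SO(3)$ of the maximal compact subgroup.
This excludes the discrete series, so the cuspidal part of $F$ is nontempered at infinity, and by \cite{BMM17} it is a theta lift from $\Mp_2$.
We check directly that the Eisenstein part has the Fourier coefficients of such a lift.
Comparing the two Fourier expansions proves Theorem \ref{thm:maass}.

\section{Special cycles and quaternionic theta series}\label{sec:theta}

From now on $n\geq4$.
We assume that $\Gamma$ is torsion-free.
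The general case follows by passing to a finite cover and applying the pushforward divided by the degree.

\subsection{Special cycles}

Our conventions are $\langle va,wb\rangle=\bar a\langle v,w\rangle b$ and $\langle w,v\rangle=-\overline{\langle v,w\rangle}$.
For $x,T\in W_\R$, put $(x,T)=x\bar T+T\bar x$ and $|T|=Q(T)^{1/2}$.
We realize $\cD$ as the set of $J\in G(\R)$ such that $J^2=-1$ and the Hermitian form $\langle Jv,w\rangle$ is positive definite.
Write $\|v\|_J^2=\langle Jv,v\rangle$.
The tangent space at $J$ consists of the elements $Y$ of the Lie algebra $\mathfrak g$ which anticommute with $J$.
They are self-adjoint for $\|\cdot\|_J$, and we normalize the metric on $\cD$ by $|Y|^2=\frac12\tr_\R(Y^2)$.

For $v\in V_\R$ with $T=\langle v,v\rangle\ne0$, let
$$ \cD_v=\{J\in\cD\mid Jv\in vB_\R\}. $$
If $Jv=v\delta$, then $\delta^2=-1$ and $\bar\delta T>0$, so $\delta=T/|T|$.
Thus $\cD_v$ is the domain attached to $v^\perp$.
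It is a totally geodesic complex submanifold of codimension $n-1$, on which the stabilizer of $v$ in $G(\R)$ acts transitively.

\begin{lemma}\label{lem:distance}
If $J\in\cD$ is at distance $r$ from $\cD_v$, then $\|v\|_J^2=|T|\cosh r$.
\end{lemma}

\begin{proof}
Write $J=e^YJ_0e^{-Y}$ with $J_0\in\cD_v$, $Y$ normal to $\cD_v$, and $|Y|=r$.
Then $Y$ maps $vB_\R$ into $v^\perp$ and $v^\perp$ into $vB_\R$.
By self-adjointness, $Y^2v=\lambda^2v$ for some real $\lambda\geq0$, and $\tr_\R(Y^2)=8\lambda^2$.
Hence $r=2\lambda$ and $\|v\|_J^2=\|e^{-Y}v\|_{J_0}^2=|T|\cosh2\lambda$.
\end{proof}

For $v\in V$, the map $\Gamma_v\backslash\cD_v\to X$ is therefore proper.
It is a finite morphism of quasi-projective varieties, and $Z_v$ is the pushforward of its fundamental cycle.
The sum defining $Z(T,\varphi)$ is finite by \cite[Theorem 6.9]{BHC62}, and it makes sense for every $\Gamma$-invariant $\varphi\in\cS(V(\A_f))$.
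In terms of moduli, $J$ corresponds to the abelian variety $(V_\R,J)/L$, and a Gross point $(I,T)$ corresponds to the abelian surface $(B_\R,T/|T|)/I^{-1}$.
A vector $v$ occurring in $Z(I,T)$ gives a map $x\mapsto vx$ from the surface to the abelian variety, which is holomorphic exactly when $J\in\cD_v$.

Let $\cC$ be the space of maps $v\mapsto\xi(v)$ from $V_\R$ to closed $(2n-2)$-forms on $\cD$ such that $g^*\xi(gv)=\xi(v)$ for $g\in G(\R)$, and such that the value of $\xi(v)$ at a base point is a Schwartz function of $v$.
Equivalently, $\cC$ is the Fr\'echet space of $(2n-2)$-cocycles in the relative Lie algebra complex of $G(\R)$ with coefficients in $\cS(V_\R)$.
For $\xi\in\cC$ and $\langle v,v\rangle\neq0$, Lemma \ref{lem:distance} gives
\begin{equation}\label{eq:decay}
 |\xi(v)|=O(e^{-Ar})\qquad\text{for every }A>0,
\end{equation}
where $r$ is the distance to $\cD_v$.
Identify $\cD$ with the normal bundle of $\cD_v$ by the exponential map.
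Let $\kappa(\xi,v)$ be the integral of $\xi(v)$ over a fiber, with its complex orientation.
It is independent of the fiber, continuous in $\xi$, and $G(\R)$-invariant in $v$.
The next lemma is a form of the Thom lemma of Kudla and Millson \cite{KM88}.

\begin{lemma}\label{lem:thom}
Let $v\in V$ with $\langle v,v\rangle\neq0$, and let $s>0$.
The closed form $\sum_{w\in\Gamma v}\xi(sw)$ on $X$ represents $\kappa(\xi,sv)[Z_v]$.
\end{lemma}

\begin{proof}
Let $\beta$ be a closed, compactly supported form on $X$ of complementary degree.
Its pairing with the sum is $\int_E\xi(sv)\wedge\beta$, where $E=\Gamma_v\backslash\cD$.
Let $\rho_t:E\to E$ be multiplication by $t\in[0,1]$ in the normal fibers.
These maps do not increase distances, since the curvature is nonpositive.
The homotopy formula therefore gives $\beta-\rho_0^*\beta=\dd\zeta$ with $|\zeta|=O(r)$.
The base $\Gamma_v\backslash\cD_v$ has finite volume, and the volume of a tube around it grows at most exponentially with the radius.
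By \eqref{eq:decay}, both $\xi(sv)\wedge\zeta$ and its differential are integrable on the complete manifold $E$.
Stokes' theorem \cite{Gaf54} now gives
$$ \int_E\xi(sv)\wedge\beta=\int_E\xi(sv)\wedge\rho_0^*\beta=\kappa(\xi,sv)\int_{\Gamma_v\backslash\cD_v}\beta. \qedhere $$
\end{proof}

\subsection{The dual group and a Schwartz form}

Let $G'\subset\GL_2(B)$ be the isometry group of the Hermitian form $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, so that $G'(\R)\cong\Sp(1,1)$.
It has $\Q$-rank one.
Its upper triangular parabolic subgroup $P$ consists of the products $\bn(x)\bfm(b)$, where
$$ \bn(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix}\quad(x\in W),\qquad \bfm(b)=\begin{pmatrix}b&0\\0&\bar b^{-1}\end{pmatrix}\quad(b\in B^\times). $$
For $y>0$ put $a_y=\bfm(\sqrt y)\in G'(\R)$.
The modulus character of $P$ takes the value $y^3$ at $a_y$.

The group $G'$ acts by conjugation on the space $U=\Q e\oplus W\oplus\Q e'$ of matrices
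$$ u=ae+w+a'e'=\begin{pmatrix}w&-a\\a'&-w\end{pmatrix},\qquad Q(u):=-u^2=Q(w)+aa'. $$
This quadratic space has signature $(4,1)$, and the action identifies $G'$ with $\Spin(U)$.
Explicitly,
\begin{equation}\label{eq:actionU}
 \bn(x)(ae+w)=(a-(x,w))e+w,\qquad \bfm(b)(ae+w)=\nu(b)ae+bwb^{-1}.
\end{equation}
Write $u=u^++u^-$ for the decomposition into $U^+=W_\R\oplus\R(e+e')$ and its orthogonal complement.
The stabilizer $K'$ of $U^+$ is a maximal compact subgroup of $G'(\R)$.
It contains $K_0=\bfm(B^1_\R)$, where $B^1$ is the group of elements of norm one.
The images of $K_0\subset K'$ in $\SO(U_\R)$ are $\SO(3)\subset\SO(4)$.

Let $\psi$ be the character of $\Q\backslash\A$ with $\psi_\infty(x)=e^{2\pi ix}$.
The Weil representation $\omega$ of $G'(\A)$ on $\cS(V(\A))$ commutes with $G(\A)$ and satisfies
\begin{equation}\label{eq:weil}
 \omega(\bn(x))\phi(v)=\psi\bigl((x,\langle v,v\rangle)\bigr)\phi(v),\qquad
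 \omega(\bfm(b))\phi(v)=\chi(\nu(b))\,|\nu(b)|^n\phi(vb);
\end{equation}
see \cite{Kud94}.
Here $\chi$ is the character of order at most two attached to $\Q(\sqrt{(-1)^n\Delta})$, where $\Delta$ is the reduced norm of a Gram matrix of $V$.
Since $B$ is definite, $\Delta$ is positive, and so
\begin{equation}\label{eq:parity}
 \chi_\infty(-1)=(-1)^n.
\end{equation}
For $p\notin S$, the function $1_{L_p}$ is fixed by $G'(\Z_p):=G'(\Q_p)\cap\GL_2(\cO_p)\cong\Sp_4(\Z_p)$.
The group $G'(\R)$ acts smoothly on $\cC$ through $\omega$.

\begin{lemma}\label{lem:form}
There are a $K'$-finite, $K_0$-invariant $\xi\in\cC$ and a function $\kappa$ on $\R_{>0}$ with $\kappa(1)=1$ such that $\kappa(\xi,v)=\kappa(|\langle v,v\rangle|)$ whenever $\langle v,v\rangle\neq0$.
\end{lemma}

\begin{proof}
By Witt's theorem, $G(\R)\times B^1_\R$ acts transitively on the vectors with a given nonzero value of $|\langle v,v\rangle|$.
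So $\kappa(\xi,v)$ depends only on that value when $\xi$ is $K_0$-invariant.
It also follows that $G(\R)$ is transitive on the nondegenerate $B_\R$-lines.

Fix $v_0$ with $|\langle v_0,v_0\rangle|=1$.
The normal bundle of $\cD_{v_0}$ has a metric connection invariant under the stabilizer of the line $v_0B_\R$.
The construction of Mathai and Quillen \cite{MQ86} gives an invariant Thom form, which we may take to be supported in the unit disk bundle.
Translating it by $G(\R)$, we get a closed form $\eta_v$ on $\cD$ for each $v$ with $\langle v,v\rangle\ne0$.
It depends smoothly on $v$, and only through the line $vB_\R$.
Choose $\sigma\in C_c^\infty(\R_{>0})$ with $\sigma(1)=1$, and put $\xi_0(v)=\sigma(|\langle v,v\rangle|)\eta_v$, extended by zero.
At a fixed point of $\cD$, this has compact support in $v$ by Lemma \ref{lem:distance}.
Thus $\xi_0$ is a $K_0$-invariant element of $\cC$ with $\kappa(\xi_0,v_0)=1$.

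The expansion of $\xi_0$ into $K'$-isotypic components converges in $\cC$, and each component is $K_0$-invariant.
By continuity, some component has a nonzero fiber integral at $v_0$.
A multiple of it is the required $\xi$.
\end{proof}

\subsection{The theta series}

Fix $\xi$ as in Lemma \ref{lem:form}, $\varphi$ as in \eqref{eq:weight}, and a linear form $\ell$ on $H^{2n-2}(X,\C)$.
By Poincar\'e duality, $\ell$ is integration against a closed form of compact support.
For $h=h_\infty h_f\in G'(\A)$, define
$$ F(h)=\ell\Bigl(\sum_{v\in V}\omega(h_f)\varphi(v)\cdot\omega(h_\infty)\xi(v)\Bigr). $$
The term $v=0$ is $\Phi(h)=\Phi_\infty(h_\infty)\Phi_f(h_f)$, where
$$ \Phi_\infty(h_\infty)=\ell\bigl(\omega(h_\infty)\xi(0)\bigr),\qquad \Phi_f(h_f)=\omega(h_f)\varphi(0). $$
It satisfies $\Phi(\bn(x)\bfm(b)h)=\chi(\nu(b))|\nu(b)|^n\Phi(h)$.
The form $\omega(h_\infty)\xi(0)$ is $G(\R)$-invariant, so $\Phi=0$ if $\ell$ kills the classes of invariant forms.
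For any automorphic form $F$ on $G'(\A)$ and any $T\in W$, write
$$ F_T(h)=\int_{W\backslash W(\A)}F(\bn(x)h)\,\psi(-(x,T))\,\dd x. $$

\begin{proposition}\label{prop:F}
The function $F$ is an automorphic form on $G'(\A)$ with the following properties.
\begin{enumerate}
\item It is right invariant under $K_0$ and under the center $\prod_{p\leq\infty}\{\pm1\}$.
\item Its infinitesimal character is $(n-\frac32,\frac12)$.
\item For $T\neq0$, we have $F_T(a_yh_f)=y^n\kappa(y|T|)\,\ell\bigl([Z(T,\omega(h_f)\varphi)]\bigr)$.
\item Its constant term is $F_0=\Phi$.
\end{enumerate}
\end{proposition}

\begin{proof}
The theta series is left $G'(\Q)$-invariant and $K'$-finite.
It has moderate growth, uniformly on compact subsets of $\cD$.
Thus $F$ is an automorphic form once (2) is known.
Part (1) follows from \eqref{eq:weil}, the $K_0$-invariance of $\xi$, and the evenness of $\varphi$.

Let $z$ be in the center of the enveloping algebra of $G'(\R)$.
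There is an element $z'$ in the center of the enveloping algebra of $G(\R)$ which acts on $\cS(V_\R)$ by the same operator \cite{Prz96}.
Let $\lambda$ be the scalar by which $z'$ acts on the trivial representation.
By Wigner's lemma \cite[I.4]{BW00}, $\omega(z)\xi-\lambda\xi$ is a coboundary.
Its theta series is exact, so $zF=\lambda F$.
The map $\phi\mapsto(h\mapsto\omega(h)\phi(0))$ is a nonzero $G(\R)$-invariant map from $\cS(V_\R)$ to the spherical principal series of $G'(\R)$ with exponent $y^n$.
Hence $z$ acts on this principal series by $\lambda$ as well.
Its infinitesimal character is $(n-\frac32,\frac12)$, which proves (2).

By \eqref{eq:weil}, the coefficient $F_T$ is the part of the sum with $\langle v,v\rangle=T$, and $\omega(a_y)\xi(v)=y^n\xi(\sqrt y\,v)$.
So (3) follows from Lemma \ref{lem:thom}.

Finally, fix $h$.
The difference $F_0(a_yh)-\Phi(a_yh)$ is a sum over nonzero isotropic vectors in a lattice.
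As $\ell$ has compact support, this difference decays faster than every power of $y$ when $y\to\infty$.
On the other hand, it is a finite linear combination of functions $y^s(\log y)^j$, because $F$ is an automorphic form \cite[I.3]{MW95}.
It is therefore zero.
\end{proof}

\section{Theta lifts from the metaplectic group}\label{sec:lifts}

Put $k=n-\frac12$.
Let $\cM$ be the space of holomorphic modular forms of weight $k$ and arbitrary congruence level.
We view its elements as genuine automorphic forms on $\Mp_2(\A)$, so that $\Mp_2(\A_f)$ acts on $\cM$.
Let $N\subset\SL_2$ be the upper triangular unipotent subgroup, and write $\bt(a)=\operatorname{diag}(a,a^{-1})$.

\subsection{The Fourier expansion of a lift}

Let $\omega'$ be the Weil representation of $\Mp_2(\A)\times\mathrm O(U)(\A)$ on $\cS(U(\A))$ attached to $\bar\psi$.
Thus $\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ acts as multiplication by $\psi(-bQ(u))$.
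For a genuine automorphic form $f$ and $\phi=\phi_\infty\otimes\phi_f$, set
$$ \theta(f,\phi)(h)=\int_{\SL_2(\Q)\backslash\SL_2(\A)}f(g)\sum_{u\in U}\omega'(g,h)\phi(u)\,\dd g. $$
We use the same notation for its pullback to $G'(\A)$.
The integral converges if $f$ is cuspidal.
It also converges if $\phi_\infty$ is a weight vector for $\Mp_2(\R)$ with $\phi_\infty(0)=0$, since the kernel is then rapidly decreasing in $g$.

Define the partial Fourier transform, locally or adelically, by
$$ \hat\phi(w;r,s)=\int\phi(ae+w+re')\,\psi(-as)\,\dd a. $$
In this model $g\in\Mp_2$ acts on the variable $w$ by the Weil representation of $W$, and on the row vector $(r,s)$ by right multiplication.
By \eqref{eq:actionU},
\begin{equation}\label{eq:mixed}
\begin{aligned}
 (\omega'(\bn(x))\phi)^\wedge(w;0,s)&=\psi(s(x,w))\,\hat\phi(w;0,s),\\
 (\omega'(\bfm(b))\phi)^\wedge(w;0,s)&=|\nu(b)|\,\hat\phi(b^{-1}wb;0,\nu(b)s).
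\end{aligned}
\end{equation}

\begin{definition}
For $\Xi=f\otimes\phi_f\in\cM\otimes\cS(U(\A_f))$, $(t,w)\in\A_f\times W(\A_f)$, and $T\in W\setminus\{0\}$, put
\begin{align*}
 \Psi_\Xi(t,w)&=\int_{\SL_2(\hat\Z)}(\omega'(g)\phi_f)^\wedge(w;0,t)\;gf\;\dd g,\\
 \sC(T;\Xi)&=\sum_{t\in\Q_{>0}}t^{n-1}c\bigl(Q(T)/t^2,\Psi_\Xi(t,T/t)\bigr).
\end{align*}
Extend both definitions linearly in $\Xi$.
We call $\Xi$ \emph{cuspidal} if it is a sum of tensors $f\otimes\phi_f$ with $f$ a cusp form.
\end{definition}

The integrand does not depend on the lift of $g$ to the metaplectic group.
The function $\Psi_\Xi$ is locally constant and compactly supported, with values in a finite-dimensional subspace of $\cM$.
In particular, the sum defining $\sC(T;\Xi)$ is finite.
We let $G'(\A_f)$ act on $\Xi$ through its second factor.

\begin{proposition}\label{prop:expansion}
Let $\phi_\infty$ be $K_0$-invariant and of weight $-k$.
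There is a function $\kappa_{\phi_\infty}$ on $\R_{>0}$ with the following property.
If $\Xi=f\otimes\phi_f$, and if either $f$ is cuspidal or $\phi_\infty(0)=0$, then
$$ \theta(f,\phi)_T(a_yh_f)=y^n\kappa_{\phi_\infty}(y|T|)\,\sC(T;h_f\Xi)\qquad(T\neq0). $$
Moreover, $\sC(T;\Xi)$ is invariant under the diagonal action of $\Mp_2(\A_f)$ on $\Xi$.
\end{proposition}

\begin{proof}
Apply Poisson summation in the coefficient of $e$, and split the pairs $(r,s)\in\Q^2$ into the two orbits of $\SL_2(\Q)$.
This gives
$$ \sum_{u\in U}\phi(u)=\sum_{w\in W}\hat\phi(w;0,0)+\sum_{\gamma\in N(\Q)\backslash\SL_2(\Q)}\ \sum_{w\in W}(\omega'(\gamma)\phi)^\wedge(w;0,1). $$
By \eqref{eq:mixed}, the $T$th Fourier coefficient of the kernel consists of the terms $w=T$ in the second sum.
Unfolding, we obtain
\begin{equation}\label{eq:unfold}
 \theta(f,\phi)_T(h)=\int_{N(\A)\backslash\SL_2(\A)}(\omega'(g,h)\phi)^\wedge(T;0,1)\,f_{Q(T)}(g)\,\dd g,
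\end{equation}
where $f_D$ is the $D$th Fourier coefficient of $f$ along $N$.
The unfolding is justified by absolute convergence.
Indeed, $\hat\phi(aT;0,a^{-1})$ has compact support in $a_f\in\A_f^\times$, and it decays rapidly as $|a_\infty|$ tends to $0$ or $\infty$.
Formula \eqref{eq:unfold} also holds for cusp forms $f$ that are not holomorphic.

For $f\in\cM$ and real $a>0$, we have $f_D(\bt(a)g_f)=a^ke^{-2\pi Da^2}c(D,g_ff)$.
So \eqref{eq:unfold} is the product of an archimedean integral and a finite one.
Since $k+\frac32-2=n-1$, the archimedean integral at $a_y$ is a fixed multiple of
$$ y\int_0^\infty a^{n-1}\hat\phi_\infty(aT;0,y/a)\,e^{-2\pi Q(T)a^2}\frac{\dd a}a
 =y^n\int_0^\infty a^{n-1}\hat\phi_\infty(ayT;0,1/a)\,e^{-2\pi Q(yT)a^2}\frac{\dd a}a. $$
By $K_0$-invariance, the last integral depends only on $y|T|$.

The finite integral at $h_f=1$ is
$$ \int_{N(\A_f)\backslash\SL_2(\A_f)}(\omega'(g)\phi_f)^\wedge(T;0,1)\,c(Q(T),gf)\,\dd g. $$
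It is visibly invariant under the diagonal action.
To evaluate it, decompose $\SL_2(\A_f)$ into the sets $N(\A_f)\bt(1/t)\SL_2(\hat\Z)$ with $t\in\Q_{>0}$.
The measure contributes $t^{-2}$.
Choose the lift of $\bt(1/t)$ that acts on $\cM$ by $f(\tau)\mapsto t^kf(t^2\tau)$.
By the product formula for Weil indices, this lift replaces $\hat\phi_f(T;0,1)$ by $t^{3/2}\hat\phi_f(T/t;0,t)$.
The total power of $t$ is $n-1$, so the integral equals $\sC(T;\Xi)$.
Replacing $\phi_f$ by $\omega'(h_f)\phi_f$ gives the general case.
\end{proof}

For $p\notin S$, put $\Lambda_p=\cO_p\cap W_p$ and $U_p^0=\Z_pe\oplus\Lambda_p\oplus\Z_pe'$.
Both lattices are self-dual.

\begin{lemma}\label{lem:unramified}
For $p\notin S$, the $G'(\Z_p)$-invariant functions in $\cS(U_p)$ are spanned by the $\Mp_2(\Q_p)$-translates of $1_{U_p^0}$.
\end{lemma}

\begin{proof}
Let $u=ae+w+a'e'$ be primitive in $U_p^0$.
Using $\bn(\Lambda_p)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, we can make $a'$ a unit.
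Then $\bfm(\cO_p^\times)$ makes $a'=1$, and $\bn(\Lambda_p)$ makes $w=0$.
So $u$ is $G'(\Z_p)$-equivalent to $e'+Q(u)e$.
An invariant Schwartz function is therefore constant near $0$, and on each shell $p^jU_p^0\setminus p^{j+1}U_p^0$ it is a locally constant function of $Q(u)$.
Hence it is a finite linear combination of the functions $\psi(bQ(u))1_{p^jU_p^0}(u)$.
Up to scalars, these are translates of $1_{U_p^0}$ by the Borel subgroup.
\end{proof}

\subsection{The theorem of Bergeron, Millson, and M\oe glin}

The infinitesimal character $(n-\frac32,\frac12)$ is that of the finite-dimensional representation of $\SO_0(4,1)$ with highest weight $\lambda=(n-3,0)$.
Let $\pi_n$ be the Vogan--Zuckerman module $A_{\mathfrak q}(\lambda)$ with Levi subgroup $\mathrm U(1)\times\SO_0(2,1)$.
It has cohomology in degree one with these coefficients.

\begin{lemma}\label{lem:arch}
An irreducible unitary representation of $\SO_0(4,1)$ with infinitesimal character $(n-\frac32,\frac12)$ and a nonzero $\SO(3)$-fixed vector is isomorphic to $\pi_n$.
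\end{lemma}

\begin{proof}
By \cite{SR99}, the representation is a module $A_{\mathfrak q}(\lambda)$.
Since $n-3>0$, it is either $\pi_n$ or one of two discrete series representations.
By \cite[Theorem 5.3]{VZ84}, each $\SO(4)$-type of the discrete series has highest weight $(n-2+i,\pm(1+j))$ for some $i,j\geq0$.
A representation of $\SO(4)$ has an $\SO(3)$-fixed vector only if the second entry of its highest weight is zero.
\end{proof}

\begin{theorem}[Bergeron--Millson--M\oe glin]\label{thm:BMM}
Let $\pi$ be an irreducible space of cusp forms on $\SO(U)(\A)$ whose archimedean component contains $\pi_n$ upon restriction to $\SO_0(4,1)$.
There are an automorphic character $\eta$ of $\SO(U)(\A)$ and an irreducible genuine cuspidal representation $\sigma$ of $\Mp_2(\A)$ such that $\pi\otimes\eta$ is spanned by the functions $\theta(f,\phi)$ with $f\in\sigma$.
\end{theorem}

This is the surjectivity of the theta lift proved in \cite[\S\S2--6]{BMM17}, which is the third step in the proof of their main theorem and builds on \cite{Moe97,JS07,GJS09}.
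Their result concerns $\SO(p,q)$, the Levi subgroup $\mathrm U(1)^r\times\SO(p-2r,q)$, and lifts from $\Mp_{2r}$, under the assumptions $p>2r$ and $p+q-1>3r$.
We use the case $(p,q,r)=(4,1,1)$.

\section{Comparison of Fourier coefficients}\label{sec:comparison}

Keep $F$ and $\Phi$ as in Proposition \ref{prop:F}.
Since $n>3$, the Eisenstein series
$$ E(\Phi)(h)=\sum_{\gamma\in P(\Q)\backslash G'(\Q)}\Phi(\gamma h) $$
converges absolutely.
We treat $E(\Phi)$ and $F-E(\Phi)$ separately.

\subsection{The Eisenstein part}

\begin{proposition}\label{prop:eisenstein}
There are $\Xi_0\in\cM\otimes\cS(U(\A_f))$ and a function $\kappa_0$ on $\R_{>0}$ such that
$$ E(\Phi)_T(a_yh_f)=y^n\kappa_0(y|T|)\,\sC(T;h_f\Xi_0)\qquad(T\neq0). $$
\end{proposition}

\begin{proof}
We first find $\phi_f\in\cS(U(\A_f))$ with
\begin{equation}\label{eq:section}
 \Phi_f(h)=\sum_{t\in\Q_{>0}}t^{-n}\phi_f(th^{-1}e),\qquad \phi_f(-u)=(-1)^n\phi_f(u).
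\end{equation}
The group $G'(\Q_p)$ is transitive on the nonzero isotropic vectors of $U_p$, and $\Phi_f$ is left invariant under the stabilizer of $e$.
So the $S$-component of $\Phi_f(h)$ is a locally constant function of $h^{-1}e$, and scaling this vector by $t\in\Q_S^\times$ multiplies the value by $\chi(t)|t|^{-n}$.
Fix a lattice in $U_S$.
Restrict the function to the isotropic vectors that are primitive at each $p\in S$, and extend it to a Schwartz function supported on such primitive vectors.
At $p\notin S$ take $1_{U_p^0}$, and let $\phi_f$ be the product.
Then $\int_{\A_f^\times}\phi_f(th^{-1}e)\chi(t)|t|^n\dd^\times t=L^S(n,\chi)\Phi_f(h)$, and $L^S(n,\chi)\neq0$.
Divide $\phi_f$ by this constant and project it to the $\chi$-eigenspace of $\hat\Z^\times$.
Now \eqref{eq:section} follows from $\A_f^\times=\Q_{>0}\times\hat\Z^\times$ and \eqref{eq:parity}.

Next we realize one Eisenstein series with finite part $\Phi_f$ as a theta lift.
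Let $\mathsf P$ be a nonzero $\SO(3)$-invariant homogeneous harmonic polynomial of degree $n-2$ on $U^+$, and set
$$ \phi_\infty(u)=\mathsf P(u^+)\,e^{-2\pi(Q(u^+)-Q(u^-))}. $$
This function has weight $-(\frac32+n-2)=-k$ and vanishes at $0$.
Choose a multiple $M$ of $4$ such that $\phi_f$ has level $M$ for $\Mp_2(\A_f)$.
Let $f\in\cM$ be the Eisenstein series $\sum1|_k\gamma$, summed over $\Gamma(M)_\infty\backslash\Gamma(M)$.
Since $k>2$ and the theta kernel is bounded in $g$, we may unfold $f$ in $\theta(f,\phi)$.
Integration over $\operatorname{Re}\tau$ selects the nonzero isotropic vectors.
For such a vector $u$, integration over $s=\operatorname{Im}\tau$ gives
$$ \mathsf P(u^+)\int_0^\infty s^{n-2}e^{-4\pi sQ(u^+)}\dd s, $$
which is a fixed positive multiple of $R(u)=\mathsf P(u^+)Q(u^+)^{1-n}$.
We have $R(tu)=t^{-n}R(u)$ for all $t\in\R^\times$.
The rational isotropic lines are parametrized by $P(\Q)\backslash G'(\Q)$, so \eqref{eq:section} yields
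$$ \theta(f,\phi)(h)=C\sum_{\substack{u\in U\setminus\{0\}\\Q(u)=0}}\phi_f(h_f^{-1}u)R(h_\infty^{-1}u)=2C\,E(\Phi^0_\infty\Phi_f)(h). $$
Here $C>0$ and $\Phi_\infty^0(h)=R(h^{-1}e)$, and the sums converge absolutely because $n>3$.
The parity condition in \eqref{eq:section} ensures that the terms $u$ and $-u$ add rather than cancel.

It remains to pass from $\Phi^0_\infty$ to $\Phi_\infty$.
Put $\mathbf w=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
For $T\neq0$, the Bruhat decomposition gives
$$ E(\Phi)_T(a_yh_f)=y^{3-n}\mu(y|T|)\,b(T,h_f),\qquad E(\Phi^0_\infty\Phi_f)_T(a_yh_f)=y^{3-n}\mu^0(y|T|)\,b(T,h_f). $$
In these formulas $b(T,h_f)=\int_{W(\A_f)}\Phi_f(\mathbf w\bn(x)h_f)\psi(-(x,T))\dd x$.
The functions $\mu$ and $\mu^0$ are the Fourier transforms of the integrable radial functions $\Phi_\infty(\mathbf w\bn(x))$ and $\Phi^0_\infty(\mathbf w\bn(x))$ on $W_\R$.
Since $\Phi^0_\infty\neq0$, there is an $r_0>0$ with $\mu^0(r_0)\neq0$.
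Apply Proposition \ref{prop:expansion} to $\Xi_0=f\otimes\phi_f$ at $y=r_0/|T|$.
This shows that $b(T,h_f)=C'|T|^{3-2n}\sC(T;h_f\Xi_0)$, with $C'$ independent of $T$ and $h_f$.
Take $\kappa_0(r)=C'r^{3-2n}\mu(r)$.
\end{proof}

\subsection{The cuspidal part}

\begin{lemma}\label{lem:cusp}
The form $F'=F-E(\Phi)$ is cuspidal.
It is the pullback of an $\SO(3)$-invariant cusp form on $\SO(U)(\A)$ with infinitesimal character $(n-\frac32,\frac12)$.
\end{lemma}

\begin{proof}
The constant term of $E(\Phi)$ is the sum of $\Phi$ and a function with exponent $y^{3-n}$.
By Proposition \ref{prop:F}(4), it follows that $F'_0(a_yh)=y^{3-n}F'_0(h)$.
On a Siegel set, $F'_0$ is bounded and $F'-F'_0$ is rapidly decreasing \cite[I.2]{MW95}.
Hence $F'$ is bounded on $G'(\A)$, and so is its constant term.
Letting $y\to0$ shows that $F'_0=0$.
Like $F$ and $\Phi$, the form $F'$ has properties (1) and (2) of Proposition \ref{prop:F}.

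The image $G^\flat$ of $G'(\A)$ in $\SO(U)(\A)$ is the kernel of the adelic spinor norm.
By invariance under the center, $F'$ descends to $G^\flat$.
Choose a compact open subgroup $K^*\subset\SO(U)(\A_f)$ whose spinor norms are represented by units and whose preimage in $G'(\A_f)$ fixes $F'$.
One can take $\SO(U_p^0)$ at $p\notin S$ and a small subgroup at $p\in S$.
Define
$$ \widetilde F(\gamma hz)=F'(h)\qquad(\gamma\in\SO(U)(\Q),\ h\in G^\flat,\ z\in K^*), $$
and let $\widetilde F$ vanish outside the open subgroup $\SO(U)(\Q)G^\flat K^*$.
To see that this is well defined, suppose that $\gamma hz\in G^\flat$.
The spinor norm of $\gamma$ is then positive and has even valuation at every prime, so it is a rational square.
Thus $\gamma$ comes from $G'(\Q)$ and $z$ comes from $G'(\A_f)$, whence $F'(\gamma hz)=F'(h)$.
The adelic points of every unipotent radical lie in the normal subgroup $G^\flat$, so $\widetilde F$ is cuspidal.
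\end{proof}

\begin{proposition}\label{prop:cuspidal}
There are finitely many cuspidal $\Xi_i\in\cM\otimes\cS(U(\A_f))$ and functions $\kappa_i$ on $\R_{>0}$, indexed by $i\geq1$, such that
$$ F'_T(a_yh_f)=y^n\sum_{i\geq1}\kappa_i(y|T|)\,\sC(T;h_f\Xi_i)\qquad(T\neq0). $$
\end{proposition}

\begin{proof}
Decompose the cusp form of Lemma \ref{lem:cusp} into finitely many nonzero $\SO(3)$-fixed vectors in irreducible cuspidal representations $\pi$.
By Lemma \ref{lem:arch}, Theorem \ref{thm:BMM} applies to each $\pi$.
The character $\eta$ in that theorem is trivial on $G^\flat$, since the groups $G'(\Q_p)$ are perfect for all $p\leq\infty$.

The correspondence of infinitesimal characters for $\Mp_2\times\mathrm O(U)$ sends $s$ to $(s,\frac12)$; see \cite{Prz96}.
So the unitary representation $\sigma_\infty$ has infinitesimal character $\pm(n-\frac32)$.
It is therefore a discrete series representation, of lowest weight $k$ or of highest weight $-k$.
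In the second case $f_D=0$ for all $f\in\sigma$ and $D>0$.
By \eqref{eq:unfold}, the cusp forms $\theta(f,\phi)$ would then all vanish.
Thus $\sigma$ is generated by holomorphic cusp forms of weight $k$.

By irreducibility, each $K'$-finite vector in $\pi\otimes\eta$ is a finite sum of lifts $\theta(f,\phi)$, where $f$ is a derivative of a holomorphic cusp form and $\phi_\infty$ is a polynomial times the Gaussian.
Integration by parts moves the derivative to $\phi_\infty$, which we may then project to weight $-k$.
This writes $F'$ as a finite sum of lifts of cusp forms in $\cM$.
As $F'$ is $K_0$-invariant, we may average each $\phi_\infty$ over $K_0$.
Now apply Proposition \ref{prop:expansion}.
\end{proof}

\section{Modularity of the generating series}\label{sec:modularity}

\begin{proof}[Proof of Theorem \ref{thm:maass}]
Compare Proposition \ref{prop:F}(3) with Propositions \ref{prop:eisenstein} and \ref{prop:cuspidal} at $y=1/|T|$.
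Since $\kappa(1)=1$, the element $\Xi=\sum_{i\geq0}\kappa_i(1)\Xi_i$ satisfies
\begin{equation}\label{eq:main}
 \ell\bigl([Z(T,\omega(h_f)\varphi)]\bigr)=\sC(T;h_f\Xi)
\end{equation}
for all $T\neq0$ and $h_f\in G'(\A_f)$.
If $\ell$ kills the classes of invariant forms, then $\Phi=0$, and we can take $\Xi$ cuspidal.

Two operations on $\Xi$ preserve both \eqref{eq:main} and cuspidality.
The first is averaging over a compact subgroup of $G'(\A_f)$ that fixes $\varphi$.
The second is replacing a term $f\otimes\omega'(g)\phi_f$ by $g^{-1}f\otimes\phi_f$ for $g\in\Mp_2(\A_f)$.
Average over $\prod_{p\notin S}G'(\Z_p)$, and then apply Lemma \ref{lem:unramified} at finitely many primes.
This reduces us to the case where every $\phi_f$ occurring in $\Xi$ has component $1_{U_p^0}$ at all $p\notin S$.
These components are fixed by $\SL_2(\Z_p)$.
Consequently,
$$ \Psi_\Xi(t,w)=\Psi_\ell(t_S,w_S)\prod_{p\notin S}1_{\Z_p}(t_p)1_{\Lambda_p}(w_p), $$
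where the values of $\Psi_\ell$ are fixed by $\SL_2(\Z_p)$ for $p\notin S$.
They lie in $M_k(\Gamma(M))$ for some $M$ with prime factors in $S$.

Let $\ell$ run through a basis of the dual of the finite-dimensional space $H^{2n-2}(X,\C)$, chosen to contain a basis of the annihilator of the invariant classes.
The functions $\Psi_\ell$ are the coordinates of a function $\Psi$ which is cuspidal modulo those classes.
Take $h_f=\bfm(b)$ with $b\in B^1(\A_f)$ in \eqref{eq:main}, and write $\varphi^b(v)=\varphi(vb)$ and $T^b=b^{-1}Tb$.
By \eqref{eq:weil} and \eqref{eq:mixed},
\begin{equation}\label{eq:twisted}
 [Z(T,\varphi^b)]=\sum_t t^{n-1}c\bigl(Q(T)/t^2,\Psi(t,T^b_S/t)\bigr),
\end{equation}
where $t$ runs over the positive elements of $\Z[1/S]$ with $T^b_p/t\in\cO_p$ for all $p\notin S$.
The case $b=1$ is the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:series}]
Let $\varphi$ be the characteristic function of $L\otimes\hat\Z$.
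It is fixed by $\bfm(\cO_S^1)$.
After averaging $\Xi$ over this group, we may assume that $\Psi(t,w)$ in \eqref{eq:twisted} is invariant under conjugation of $w$ by $\cO_S^1$.
Consider the compact open set
$$ \Omega=\{w\in W_S\mid\tfrac{1+w}2\in\cO_S,\ Q(w)\in\Z_S^\times\}. $$
For $w\in\Omega$, put
$$ f_w(\tau)=\sum_t t^{n-1}\Psi(t,w/t)(t^2\tau), $$
where $t$ runs over the positive units of $\Z[1/S]$.
Since $\Psi$ has compact support and $Q(w)$ is a unit, only $t$ in a finite set independent of $w$ contribute.
Thus $w\mapsto f_w$ is a locally constant, $\cO_S^1$-invariant family of cohomology-valued modular forms of weight $k$, whose level has prime factors in $S$.

We have $\nu(B^\times)=\Q_{>0}$ and $\nu(\hat\cO^\times)=\hat\Z^\times$.
So every Gross point has a representative $(I,T)$ with $I\otimes\hat\Z=\hat\cO b^{-1}$ for some $b\in B^1(\A_f)$.
Then $Z(I,T)=Z(T,\varphi^b)$.
If the discriminant $-D$ has $D$ admissible, the condition on the right order gives $T^b_S\in\Omega$, and it shows that $T^b_p$ is primitive in $\cO_p$ for $p\notin S$.
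Formula \eqref{eq:twisted} becomes
\begin{equation}\label{eq:gross}
 [Z(I,T)]=c(D,f_w),\qquad w=T^b_S.
\end{equation}
The orientation of $(I,T)$ is the tuple $o(w)$ of residues of $\frac{1+w}2$ at the ramified primes.

For $w\in\Omega$ and $p\in S$, the algebra $\Z_p[\frac{1+w_p}2]$ is \'etale over $\Z_p$.
Its embeddings into $\cO_p$ form one $\cO_p^\times$-conjugacy class if $B$ is split at $p$.
If $B$ is ramified at $p$, they form two classes, distinguished by their residues \cite[II.3]{Vig80}.
These are also the $\cO_p^1$-conjugacy classes, because the norm of an \'etale $\Z_p$-algebra is surjective on units.
Hence $f_w$ depends only on the pair $(Q(w),o(w))$.
Together with \eqref{eq:gross}, this proves the first assertion.

By compactness of $\Omega$, the form $f_w$ depends only on $o(w)$ and on $Q(w)$ modulo some integer $M'$ with prime factors in $S$.
Enlarge $M'$ so that admissibility is a condition modulo $M'$.
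For admissible $D$, each orientation occurs for exactly $h(-D)$ Gross points, where $h(-D)$ is the class number of the quadratic order \cite[III.5]{Vig80}.
So for each admissible class $\delta$ modulo $M'$, there is a modular form $f_\delta$, an average of forms $f_w$, with $\alpha_D=c(D,f_\delta)$ for all positive integers $D\equiv\delta\pmod{M'}$.
Therefore
$$ \sum_{D\ \mathrm{admissible}}\alpha_Dq^D=\sum_\delta\ \sum_{D\in\delta+M'\Z}c(D,f_\delta)q^D. $$
Each inner sum is a finite linear combination of the translates $f_\delta(\tau+j/M')$ with $j\in\Z$.
The series is thus modular of weight $k$ for some $\Gamma(M)$, with the prime factors of $M$ in $S$.
Its exponents are integers, so it is modular for $\Gamma_1(M)$, and its coefficients are rational by definition.
All the operations used preserve cusp forms, which gives the last assertion.
\end{proof}

\begin{remark}\label{rem:nonzero}
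A nonzero effective cycle $Z$ of codimension $n-1$ on $X$ has a nonzero cohomology class.
Indeed, the boundary of the Baily--Borel compactification \cite{BB66} has codimension at least $\binom n2-\binom{n-2}2=2n-3>n-1$.
A general complete intersection of very ample divisors of dimension $n-1$ is therefore a compact subvariety of $X$, and its intersection number with $Z$ is positive.

For example, let $n$ be even and let $L=\cO^n$ be the hyperbolic lattice, so that $\langle v,v\rangle=z-\bar z$ with $z=\sum_{i\leq n/2}\bar x_iy_i$.
Let $(I,T)$ be a Gross point, and choose $x_1,x_2$ generating $I$ as a left $\cO$-module.
Then $\bar x_1I+\bar x_2I=\bar II$ is $\nu(I)$ times the right order of $I$, so it contains $z=\nu(I)\frac{1+T}2$.
Hence $Z(I,T)$ is nonempty, and $\alpha_D\neq0$ for every admissible $D$.
\end{remark}

We finish with the indexing proposed in \cite[\S3.2]{GT26}.
Let $\mathcal Z(m)$ be the union of the images of those $\cD_v$ for which $L$ has an $\cO$-submodule $L_1\oplus L_2$ of index $m$ with $L_1\subset vB$ and $L_2\subset v^\perp$.

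\begin{proposition}\label{prop:GT}
For no choice of constant term is $\sum_m[\mathcal Z(m)]q^m$ a holomorphic modular form of weight $2n$ for a congruence subgroup, either in cohomology or in the Chow group.
\end{proposition}

\begin{proof}
Every finite simple $\cO$-module has order $p^2$ for a prime $p$, so $\mathcal Z(m)$ is empty unless $m$ is a square.
It is nonempty for some $m$.
If the series were modular, Remark \ref{rem:nonzero} would give a nonzero scalar form $f=\sum a_mq^m$ of weight $2n$ supported on squares.
The bound $a_m=O(m^{2n-1})$ then gives $f(\tau)=O((\operatorname{Im}\tau)^{1/2-2n})$ as $\operatorname{Im}\tau\to0$, so $f$ vanishes at every cusp.
Deligne's bound now yields $\sum_{m\leq x}|a_m|^2=O(x^{2n-1/2+\varepsilon})$.
This contradicts the Rankin--Selberg asymptotic $\sum_{m\leq x}|a_m|^2\sim Cx^{2n}$ with $C>0$.
\end{proof}

\end{document}
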